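\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[top=30truemm,bottom=30truemm,left=20truemm,right=20truemm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Conj}[Thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\calT}{\mathcal{T}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\ovT}{\overline{\calT}}
\newcommand{\ovF}{\overline{\calF}}
\newcommand{\sfT}{\mathsf{T}}
\newcommand{\sfF}{\mathsf{F}}
\newcommand{\Kb}{\mathsf{K}^{\mathrm{b}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kbar}{{\bar{k}}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\Ker}{\mathsf{Ker}}
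\DeclareMathOperator{\Cok}{\mathsf{Cok}}
\DeclareMathOperator{\Image}{\mathsf{Im}}
\DeclareMathOperator{\md}{\mathsf{mod}}
\DeclareMathOperator{\proj}{\mathsf{proj}}
\DeclareMathOperator{\Fac}{\mathsf{Fac}}
\DeclareMathOperator{\Sub}{\mathsf{Sub}}
\numberwithin{equation}{section}

\begin{document}
\title{Bicompact torsion classes via general presentations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Asai proved that bicompactness implies functorial finiteness for semistable
torsion classes, and for all torsion classes of a hereditary algebra over an
algebraically closed field.
We give a direct proof which needs neither the classification of chambers
nor invariant theory.
A dimension count produces one projective presentation adapted both to a
generator and to a cogenerator of the torsion pair,
and such a presentation is automatically presilting.
The argument applies to every field and every real weight.
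In particular, the theorem on hereditary algebras, and the implication from
Demonet's Lattice Point Conjecture to Enomoto's Infinite Semibrick Conjecture,
hold over any field.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a finite dimensional algebra over a field $k$.
The best understood torsion classes in $\md A$ are the functorially finite ones.
By \cite{Smalo}, these are the torsion classes of the form $\Fac M$,
generated from one module by finite direct sums and quotients.
Allowing extensions as well leads to the next notions,
in which $\sfT(M)$ and $\sfF(M)$ denote the torsion class and the
torsion-free class generated by $M$.

\begin{Def}[{\cite[Definition 1.1]{Asai}}]
A torsion class $\calT$ is \emph{compact} if $\calT=\sfT(M)$ for some
$M\in\md A$, and \emph{cocompact} if $\calT^\perp=\sfF(N)$ for some
$N\in\md A$. It is \emph{bicompact} if both conditions hold.
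\end{Def}

\begin{Conj}[{\cite[Conjecture 1.2]{Asai}}]\label{Conj}
A torsion class is bicompact exactly when it is functorially finite.
\end{Conj}

Asai established this in two cases, and our purpose is to give a simpler proof
of both. We do not settle the conjecture in general.

The central case concerns the \emph{semistable torsion classes}
$\calT_\theta\subset\ovT_\theta$ attached in \cite{BKT} to a weight
$\theta\in K_0(\proj A)_\R$.
The weight is \emph{rigid} if it lies in the cone of a 2-term presilting complex.

\begin{Thm}[Theorem \ref{Thm_sst}]\label{Thm_intro}
For any field $k$ and any $\theta\in K_0(\proj A)_\R$,
the following nine conditions are equivalent.
\begin{center}
\begin{tabular}{ll}
\textup{(a)} $\theta$ is rigid. & \\
\textup{(b)} $\calT_\theta$ is bicompact. &
\textup{(e)} $\ovT_\theta$ is bicompact.\\
\textup{(c)} $\calT_\theta$ is compact. &
\textup{(f)} $\ovT_\theta$ is cocompact.\\
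\textup{(d)} $\calT_\theta$ is functorially finite.\qquad\qquad &
\textup{(g)} $\ovT_\theta$ is functorially finite.\\
\textup{(h)} $\calT_\theta$ is cocompact. &
\textup{(i)} $\ovT_\theta$ is compact.
\end{tabular}
\end{center}
\end{Thm}

This is \cite[Theorem 1.4]{Asai}, except that there (h) and (i) require $k$
to be algebraically closed and $\theta$ to be a lattice point.
The proof in \cite{Asai} rests on two substantial theorems.
For (a)--(g), it uses the classification of chambers
\cite[Theorem 3.17]{A-wc}, which depends on the Koenig--Yang
correspondence \cite{KY}.
For (h) and (i), it also uses \cite[Theorem 4.3]{AsI}
(cf.~\cite[Theorem 3.6]{Fei}), which depends on geometric invariant theory.

We replace both by one statement, Proposition \ref{Prop_key}, proved here from
scratch. Given $M\in\ovT_\theta$ and $N\in(\calT_\theta)^\perp$,
it provides a morphism $f$ of projective modules which realizes $\theta$
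and satisfies
\begin{align*}
\Hom_A(\Cok f,N)=0,\qquad \Hom_A(M,\Ker\nu f)=0.
\end{align*}
If $(\sfT(M),\sfF(N))$ is a torsion pair, these equalities say that
$\Cok f$ is torsion and $\Ker\nu f$ is torsion-free.
There is then no nonzero morphism from the first to the second,
and this is exactly the condition for $f$ to be presilting.

For a single module, a lattice point and an algebraically closed field,
Proposition \ref{Prop_key} is contained in the theorem of Asai--Iyama and Fei
cited above.
Our proof of it is a dimension count in the tradition of \cite{Schofield,CB}.
The closest earlier argument is that of
Belmans--Damiolini--Franzen--Hoskins--Makarova--Tajakka
\cite[Section 4.1]{BDFHMT} for quivers without relations,
and a similar incidence variety of presentations occurs in
\cite[Lemma 2.2]{MP}.
The new point is that treating $M$ and $N$ with the same presentation makes
the theory of chambers unnecessary.

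The second case is that of hereditary algebras.
Following \cite{Asai}, call a torsion class $\calT$ \emph{numerically disjoint}
if $[X]=[Y]$ in $K_0(\md A)$, with $X\in\calT$ and $Y\in\calT^\perp$,
forces $X=Y=0$.

\begin{Thm}[Theorems \ref{Thm_num} and \ref{Thm_hered}]\label{Thm_intro2}
Let $k$ be any field.
\begin{enumerate}
\item The functorially finite torsion classes in $\md A$ are
the numerically disjoint bicompact ones.
\item If $A$ is hereditary, then Conjecture \ref{Conj} holds for $A$.
\end{enumerate}
\end{Thm}

Part (1) is \cite[Theorem 1.5]{Asai}.
Part (2) is \cite[Theorem 1.3]{Asai} for algebraically closed $k$,
and its extension to other fields is posed as a problem at the end of
\cite[Section 4]{Asai}.

Finally, we consider two conjectures on algebras with infinitely many bricks.
Demonet's Lattice Point Conjecture \cite[Question 3.49]{Demonet}
predicts a non-rigid element of $K_0(\proj A)$,
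and Enomoto's Infinite Semibrick Conjecture \cite[Conjecture 5.12]{Enomoto}
predicts an infinite semibrick.

\begin{Thm}[Theorem \ref{Thm_brick}]\label{Thm_intro3}
Over any field, Demonet's conjecture for $A$ implies Enomoto's conjecture
for $A$.
\end{Thm}

For algebraically closed $k$, this is \cite[Theorem 1.8]{Asai},
and Mousavand--Paquette \cite{MP} have since obtained a stronger conclusion
in that case.

Section \ref{Sec_pre} collects notation and the elementary properties of
presentations. Theorem \ref{Thm_intro} is proved in Section \ref{Sec_sst},
Theorem \ref{Thm_intro2} in Section \ref{Sec_hered},
and Theorem \ref{Thm_intro3} in Section \ref{Sec_brick}.

\subsection*{Convention}
Modules are finite dimensional right modules, and $\proj A\subset\md A$
consists of the projective ones.
We put $D:=\Hom_k(-,k)$ and $\nu:=D\Hom_A(-,A)$.
Varieties may be reducible.

\section{Preliminaries}\label{Sec_pre}

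We write $M^\perp$ for the class of modules $X$ with $\Hom_A(M,X)=0$,
define ${}^\perp M$ dually, and use the same notation for classes of modules.
Thus $(\sfT(M),M^\perp)$ and $({}^\perp M,\sfF(M))$ are torsion pairs.
The quotients and the submodules of the modules $M^{\oplus s}$ form
$\Fac M$ and $\Sub M$ respectively.

\begin{Prop}[\cite{Smalo}]\label{Prop_Smalo}
For a torsion pair $(\calT,\calF)$ in $\md A$, the following are equivalent:
$\calT$ is functorially finite; $\calT=\Fac M$ for some module $M$;
$\calF=\Sub N$ for some module $N$.
In particular, functorially finite torsion classes are bicompact.
\end{Prop}

The rule $[P](X):=\dim_k\Hom_A(P,X)$ identifies $K_0(\proj A)_\R$ with the
dual space of $K_0(\md A)_\R$. For example, $[A](X)=\dim_k X$.
For $\theta\in K_0(\proj A)_\R$, put
\begin{align*}
\ovT_\theta&:=\{X\mid\theta(X')\ge0\text{ for all quotients $X'$ of $X$}\},\\
\calF_\theta&:=\{X\mid\theta(X')<0\text{ for all submodules $X'\ne0$ of $X$}\},\\
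\calT_\theta&:=\{X\mid\theta(X')>0\text{ for all quotients $X'\ne0$ of $X$}\},\\
\ovF_\theta&:=\{X\mid\theta(X')\le0\text{ for all submodules $X'$ of $X$}\}.
\end{align*}
Then $(\ovT_\theta,\calF_\theta)$ and $(\calT_\theta,\ovF_\theta)$ are torsion
pairs \cite[Subsection 3.1]{BKT}.
The submodules and quotients of a fixed module have only finitely many classes
in $K_0(\md A)$, so each membership above amounts to finitely many linear
inequalities on $\theta$ with integer coefficients.

A \emph{presentation} is a morphism $f\colon P_1\to P_0$ in $\proj A$,
viewed also as a complex in degrees $-1$ and $0$.
It is \emph{presilting} if $\Hom_{\Kb(\proj A)}(f,f[1])=0$. We set
\begin{align*}
[f]:=[P_0]-[P_1],\qquad C_f:=\Cok f,\qquad K_f:=\Ker\nu f.
\end{align*}
Since $D\Hom_A(P,X)\cong\Hom_A(X,\nu P)$ for $P\in\proj A$,
each module $X$ gives an exact sequence
\begin{align}\label{eq_seq}
0\to\Hom_A(C_f,X)\to\Hom_A(P_0,X)\xrightarrow{\Hom_A(f,X)}\Hom_A(P_1,X)
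\to D\Hom_A(X,K_f)\to0.
\end{align}
So $\Hom_A(f,X)$ is injective if and only if $X\in C_f^\perp$,
and surjective if and only if $X\in{}^\perp K_f$.

\begin{Def}
Let $\theta\in K_0(\proj A)_\R$.
A presentation $f$ \emph{realizes} $\theta$ if it is a finite direct sum
$\bigoplus_i f_i$ with $\theta=\sum_i a_i[f_i]$ for some real numbers $a_i>0$.
We call $\theta$ \emph{rigid} if some presilting presentation realizes it.
\end{Def}

This is the notion of rigidity used in \cite{Asai}.
Indeed, splitting the $f_i$ into indecomposables in $\Kb(\proj A)$ and
collecting isomorphic summands gives a basic 2-term presilting complex
$\bigoplus_j U_j$ with $\theta\in\sum_j\R_{>0}[U_j]$, and the converse is clear.

The next facts are well known; see \cite{AS,DF,Yurikusa,BST,AsI}.
We include the short proof.

\begin{Lem}\label{Lem_basic}
Let $f$ realize $\theta\in K_0(\proj A)_\R$.
\begin{enumerate}
\item We have ${}^\perp K_f\subset\ovT_\theta$ and $C_f^\perp\subset\ovF_\theta$.
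\item The presentation $f$ is presilting if and only if $\Hom_A(C_f,K_f)=0$.
\item If $f$ is presilting, then $\calT_\theta=\Fac C_f$ and
$\calF_\theta=\Sub K_f$.
\end{enumerate}
\end{Lem}

\begin{proof}
By \eqref{eq_seq}, every module $X$ satisfies
\begin{align}\label{eq_theta}
\theta(X)=\sum_i a_i\bigl(\dim_k\Hom_A(C_{f_i},X)-\dim_k\Hom_A(X,K_{f_i})\bigr).
\end{align}

(1) Hence $\theta\ge0$ on the quotient-closed class ${}^\perp K_f$,
and $\theta\le0$ on the submodule-closed class $C_f^\perp$.

(2) A chain map $f\to f[1]$ is a morphism $P_1\to P_0$.
It is null-homotopic exactly when its composite with $P_0\to C_f$ factors
through $f$. Thus
$\Hom_{\Kb(\proj A)}(f,f[1])\cong\Cok\Hom_A(f,C_f)\cong D\Hom_A(C_f,K_f)$.

(3) By (2), we have $\Fac C_f\subset{}^\perp K_f$.
So \eqref{eq_theta} is positive on the nonzero modules in $\Fac C_f$,
and $\Fac C_f\subset\calT_\theta$.
Conversely, let $X\in\calT_\theta$, and let $X'\in\Fac C_f$ be the sum of the
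images of all morphisms $C_f\to X$.
As $\Hom_A(f,X')$ is surjective, the snake lemma shows that
$\Hom_A(C_f,X)\to\Hom_A(C_f,X/X')$ is surjective.
This map is zero by the choice of $X'$, so $X/X'\in C_f^\perp$.
By (1), we get $X/X'\in\ovF_\theta\cap\calT_\theta=0$.
The equality for $\calF_\theta$ is dual.
\end{proof}

\section{Semistable torsion classes}\label{Sec_sst}

This section proves Theorem \ref{Thm_intro}, which we restate as follows.

\begin{Thm}\label{Thm_sst}
Let $\theta\in K_0(\proj A)_\R$, and let $\calT$ be either $\calT_\theta$ or
$\ovT_\theta$. Then $\theta$ is rigid if and only if $\calT$ has any one of the
following properties: functorially finite, bicompact, compact, cocompact.
\end{Thm}

Everything will follow from the next statement.

\begin{Prop}\label{Prop_key}
Let $\theta\in K_0(\proj A)_\R$, $M\in\ovT_\theta$ and $N\in\ovF_\theta$.
Then some presentation $f$ realizing $\theta$ satisfies
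$M\in{}^\perp K_f$ and $N\in C_f^\perp$.
If $\theta\in K_0(\proj A)$, we can take $[f]=l\theta$ with $l\in\Z_{\ge1}$.
\end{Prop}

Its core is the following dimension count.

\begin{Lem}\label{Lem_count}
Let $k$ be algebraically closed, $\theta=[P_0]-[P_1]$ with $P_0,P_1\in\proj A$,
and $H:=\Hom_A(P_1^{\oplus l},P_0^{\oplus l})$.
\begin{enumerate}
\item If $N\in\ovF_\theta$ and $l>(\dim_k N)^2$, then
$O_N:=\{f\in H\mid\Hom_A(f,N)\text{ is injective}\}$ is open and dense in $H$.
\item If $M\in\ovT_\theta$ and $l>(\dim_k M)^2$, then
$\{f\in H\mid\Hom_A(f,M)\text{ is surjective}\}$ is open and dense in $H$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) The set $O_N$ is open, being given by a maximal rank condition.
We show that it is nonempty by induction on $d:=\dim_k N$,
the case $d=0$ being trivial.

Suppose that a submodule $0\ne L\subsetneq N$ has $\theta(L)=0$.
Then $L$ and $N/L$ lie in $\ovF_\theta$,
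so $O_L\cap O_{N/L}\ne\emptyset$ by induction.
This set is contained in $O_N$, since each $C_f^\perp$ is closed under extensions.

Otherwise, $\theta(L)\le-1$ whenever $0\ne L\subsetneq N$.
Together with $\theta(N)\le0$ and $l>d^2$, this gives
\begin{align}\label{eq_ineq}
r(d-r)+l\theta(L)\le0
\quad\text{for every submodule $L\subset N$ of dimension $r\ge1$.}
\end{align}
The complement of $O_N$ is the union of the images in $H$ of the varieties
\begin{align*}
Z_r:=\{(f,[\varphi])\in H\times\mathbb{P}\Hom_A(P_0^{\oplus l},N)\mid
\varphi f=0,\ \dim_k\Image\varphi=r\}\qquad(1\le r\le d).
\end{align*}
Taking $\Image\varphi$ defines a morphism from $Z_r$ to the Grassmannian of
$r$-dimensional subspaces of $N$, which has dimension $r(d-r)$.
Consider a nonempty fiber. It lies over a submodule $L$.
In this fiber, $[\varphi]$ runs through an open subset of a projective space of
dimension $l\dim_k\Hom_A(P_0,L)-1$.
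For fixed $\varphi$, the map $H\to\Hom_A(P_1^{\oplus l},L)$,
$f\mapsto\varphi f$, is surjective because $P_1$ is projective.
So $f$ runs through a subspace of codimension $l\dim_k\Hom_A(P_1,L)$ in $H$.
The fiber therefore has dimension at most $\dim H+l\theta(L)-1$.
By \eqref{eq_ineq}, we get $\dim Z_r<\dim H$ for every $r$.
Hence the images of the $Z_r$ do not cover $H$.

(2) Put $(-)^*:=\Hom_A(-,A)$.
Then $\Hom_{A^{\mathrm{op}}}(P^*,DX)\cong D\Hom_A(P,X)$ naturally in
$P\in\proj A$ and $X\in\md A$.
So (2) is (1) for the algebra $A^{\mathrm{op}}$, the weight $[P_1^*]-[P_0^*]$,
the module $DM$ and the presentations $f^*$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop_key}]
\emph{Step 1: lattice points, with $k$ algebraically closed.}
Write $\theta=[P_0]-[P_1]$.
For large $l$, take $f$ in both dense open sets of Lemma \ref{Lem_count}.

\emph{Step 2: lattice points, with $k$ arbitrary.}
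Let $\kbar$ be an algebraic closure of $k$.
For an intermediate field $E$, write $X_E:=X\otimes_k E$ and
$\theta_E:=[(P_0)_E]-[(P_1)_E]$.
Each submodule of $N_\kbar$ has the form $L\otimes_E\kbar$,
with $E/k$ finite and $L$ an $A_E$-submodule of $N_E$.
As an $A$-module, $N_E\cong N^{\oplus[E:k]}$ lies in $\ovF_\theta$.
Using $\Hom_{A_E}(P_E,L)\cong\Hom_A(P,L)$, we get
\begin{align*}
[E:k]\,\theta_\kbar(L\otimes_E\kbar)=[E:k]\,\theta_E(L)=\theta(L)\le0.
\end{align*}
Thus $N_\kbar\in\ovF_{\theta_\kbar}$,
and in the same way $M_\kbar\in\ovT_{\theta_\kbar}$.

The presentation given by Step 1 over $\kbar$ is defined over some finite
extension $E/k$.
So there is $f\colon(P_1^{\oplus l})_E\to(P_0^{\oplus l})_E$ with
$\Hom_{A_E}(f,M_E)$ surjective and $\Hom_{A_E}(f,N_E)$ injective.
Regard $f$ as a presentation over $A$; its class is $l[E:k]\theta$.
For $X\in\md A$, adjunction gives
\begin{align*}
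\Hom_A(f,X)\cong\Hom_{A_E}(f,\Hom_k(E,X))\cong\Hom_{A_E}(f,X_E),
\end{align*}
where we used that $DE\cong E$ as $E$-vector spaces.
Hence $f$ has the required properties.

\emph{Step 3: real weights.}
The weights $\eta$ with $M\in\ovT_\eta$ and $N\in\ovF_\eta$ form a cone defined
by finitely many weak linear inequalities with integer coefficients.
Such a cone is generated by lattice points \cite[Chapter 7]{Schrijver}.
So $\theta=\sum_i a_i\theta_i$ is a finite sum with $a_i>0$ and with lattice
points $\theta_i$ in this cone.
Take $f_i$ for each $\theta_i$ by Step 2, and put $f:=\bigoplus_i f_i$.
\end{proof}

We now apply this to a generator and a cogenerator simultaneously.

\begin{Prop}\label{Prop_rigid}
If a bicompact torsion class $\calT$ satisfies
$\calT_\theta\subset\calT\subset\ovT_\theta$, then $\theta$ is rigid.
\end{Prop}

\begin{proof}
Write $\calT=\sfT(M)$ and $\calT^\perp=\sfF(N)$.
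Then $M\in\ovT_\theta$ and $N\in(\calT_\theta)^\perp=\ovF_\theta$.
The presentation $f$ of Proposition \ref{Prop_key} has
$C_f\in{}^\perp N=\calT$ and $K_f\in M^\perp=\calT^\perp$.
Hence $\Hom_A(C_f,K_f)=0$, and $f$ is presilting by Lemma \ref{Lem_basic} (2).
\end{proof}

It remains to compare compactness with cocompactness.
The two ideas in the next proof, using $K_f$ as a cogenerator and perturbing
the weight, are taken from \cite[Section 3]{Asai}.

\begin{Prop}\label{Prop_cpt}
Each of $\calT_\theta$ and $\ovT_\theta$ is compact if and only if it is cocompact.
\end{Prop}

\begin{proof}
Suppose that $\ovT_\theta=\sfT(M)$.
Proposition \ref{Prop_key} with $N=0$ and Lemma \ref{Lem_basic} (1) give $f$
such that $M\in{}^\perp K_f\subset\ovT_\theta$.
Thus $\ovT_\theta={}^\perp K_f$, which is cocompact.

Suppose that $\calT_\theta=\sfT(M)$.
For small $\varepsilon>0$, the weight $\eta:=\theta-\varepsilon[A]$ satisfies
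$M\in\ovT_\eta\subset\calT_\theta$.
Thus $\calT_\theta=\ovT_\eta$, which is cocompact by the previous case.

The converses are symmetric.
If $\ovF_\theta=\sfF(N)$, we find $f$ with $N\in C_f^\perp\subset\ovF_\theta$,
and so $\calT_\theta=\sfT(C_f)$.
If $\calF_\theta=\sfF(N)$, then $\calF_\theta=\ovF_\eta$ for
$\eta:=\theta+\varepsilon[A]$ with $\varepsilon>0$ small,
and so $\ovT_\theta=\calT_\eta$ is compact by the case just treated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_sst}]
If $\theta$ is rigid, then $\calT$ is functorially finite by
Lemma \ref{Lem_basic} (3) and Proposition \ref{Prop_Smalo}.
If $\calT$ is functorially finite, it is bicompact by
Proposition \ref{Prop_Smalo}.
If $\calT$ is bicompact, then $\theta$ is rigid by Proposition \ref{Prop_rigid}.
Finally, compactness, cocompactness and bicompactness of $\calT$ are equivalent
by Proposition \ref{Prop_cpt}.
\end{proof}

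\section{Numerical disjointness and hereditary algebras}\label{Sec_hered}

We reduce to Theorem \ref{Thm_sst} by separating $\calT$ from $\calT^\perp$
with a hyperplane, as in \cite[Section 4]{Asai}.
We use Gordan's theorem \cite[Chapter 7]{Schrijver}:
for a finite set $V\subset\Z^n$, either some linear form is positive on $V$,
or a nonempty sum of elements of $V$, with repetitions allowed, is zero.

\begin{Thm}\label{Thm_num}
The functorially finite torsion classes in $\md A$ are
the numerically disjoint bicompact ones.
\end{Thm}

\begin{proof}
Let $(\calT,\calT^\perp)=(\sfT(M),\sfF(N))$ with $\calT$ numerically disjoint.
Let $V$ consist of the classes $[M']$ of the nonzero quotients of $M$
and the negatives $-[N']$ of the classes of the nonzero submodules of $N$.
A vanishing nonempty sum of elements of $V$ would give, by taking direct sums,
modules $X\in\calT$ and $Y\in\calT^\perp$ with $[X]=[Y]$, not both zero.
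So some $\theta\in K_0(\proj A)_\R$ is positive on $V$.
Then $\calT\subset\calT_\theta$ and $\calT^\perp\subset\ovF_\theta$,
which forces $\calT=\calT_\theta$.
By Theorem \ref{Thm_sst}, $\calT$ is functorially finite.

Conversely, every functorially finite torsion class $\calT$ equals $\Fac C_f$
for a presilting presentation $f$ \cite[Theorems 2.7, 3.2]{AIR}.
By Lemma \ref{Lem_basic} (3), we have $\calT=\calT_{[f]}$.
So $[f]$ is positive on the nonzero modules in $\calT$ and nonpositive on
$\calT^\perp$, whence $\calT$ is numerically disjoint.
It is bicompact by Proposition \ref{Prop_Smalo}.
\end{proof}

For hereditary algebras over algebraically closed fields, \cite{Asai} obtains
numerical disjointness from the irreducibility of representation varieties.
Proposition \ref{Prop_key} can play the same role over any field.

\begin{Thm}\label{Thm_hered}
Let $A$ be a finite dimensional hereditary algebra over a field.
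A torsion class in $\md A$ is bicompact exactly when it is functorially finite.
\end{Thm}

\begin{proof}
Let $(\calT,\calT^\perp)=(\sfT(M),\sfF(N))$, and let $X\in\calT$ and
$Y\in\calT^\perp$ satisfy $[X]=[Y]$.
By Theorem \ref{Thm_num}, it suffices to show that $[X]=0$.

Put $M_i:=D\Ext^i_A(M,A)$ for $i=0,1$, so that
$\Hom_A(P,M_i)\cong D\Ext^i_A(M,P)$ naturally in $P\in\proj A$.
A presentation $h$ is an injective map if and only if $\Hom_A(h,DA)$ is surjective.
In that case, the long exact sequence shows that $\Hom_A(M,C_h)=0$ if and only if
$\Hom_A(M,h)$ is surjective and $\Ext^1_A(M,h)$ is injective.
Dualizing, we obtain
\begin{align}\label{eq_hered}
\text{$h$ is injective and $C_h\in M^\perp$}
\iff
\text{$DA\oplus M_1\in{}^\perp K_h$ and $M_0\in C_h^\perp$}.
\end{align}

As $A$ is hereditary, there are injective maps $f,g$ in $\proj A$ with $C_f=X$
and $C_g=Y$, and the natural map $K_0(\proj A)\to K_0(\md A)$ is bijective.
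Hence $[f]=[g]=:\theta$.
Now $N\in C_f^\perp$, and $g$ satisfies the left side of \eqref{eq_hered}.
Lemma \ref{Lem_basic} (1) therefore gives
$DA\oplus M_1\in\ovT_\theta$ and $M_0\oplus N\in\ovF_\theta$.
Apply Proposition \ref{Prop_key} to these two modules.
By \eqref{eq_hered}, we get an injective map $h$ with $[h]=l\theta$ for some
$l\ge1$ and
\begin{align*}
C_h\in M^\perp\cap{}^\perp N=\calT^\perp\cap\calT=0.
\end{align*}
Thus $l[X]=[C_h]=0$.
\end{proof}

\section{Infinite semibricks}\label{Sec_brick}

A \emph{brick} is a module whose endomorphism ring is a division ring,
and a \emph{semibrick} is a set of isoclasses of bricks with no nonzero
morphisms between distinct members.

\begin{Thm}\label{Thm_brick}
If $\theta\in K_0(\proj A)$ is not rigid, then $\ovT_\theta=\sfT(\calS)$ for an
infinite semibrick $\calS$.
In particular, Demonet's conjecture for $A$ implies Enomoto's conjecture for $A$.
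\end{Thm}

The deduction from Theorem \ref{Thm_sst} is that of \cite[Section 5]{Asai}.
It needs the following result \cite[Theorem 2.23]{A-wc},
which we prove for completeness.

\begin{Lem}\label{Lem_wide}
For $\theta\in K_0(\proj A)$, there is a semibrick $\calS$ with
$\ovT_\theta=\sfT(\calS)$.
\end{Lem}

\begin{proof}
Let $\calS$ consist of the isoclasses of those $0\ne B\in\ovT_\theta$
for which every nonzero morphism $X\to B$ with $X\in\ovT_\theta$ is surjective
and has its kernel in $\ovT_\theta$ (cf.~\cite{MS}).
Such a module $B$ has no nonzero proper submodule in $\ovT_\theta$.
So nonzero morphisms between members of $\calS$ are bijective,
and $\calS$ is a semibrick.
It suffices to show that every $0\ne Y\in\ovT_\theta$ receives a nonzero
morphism from a member of $\calS$,
for then the $\sfT(\calS)$-torsion-free quotient of any module in $\ovT_\theta$
vanishes.

Consider the morphisms $u\colon B\to Y$ with $0\ne B\in\ovT_\theta$ and
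$\Ker u\in\calF_\theta$. They are all nonzero, and $\mathrm{id}_Y$ is one of them.
Choose one for which $(\theta(B),\dim_k B)\in\Z_{\ge0}^2$ is lexicographically
minimal. We claim that $B\in\calS$.

Let $v\colon X\to B$ be nonzero with $X\in\ovT_\theta$.
Factoring out the $\ovT_\theta$-torsion part of $\Ker v$ gives
$v'\colon X'\to B$ with $0\ne X'\in\ovT_\theta$ and $\Ker v'\in\calF_\theta$.
Then $\Ker uv'\in\calF_\theta$, so minimality gives
\begin{align*}
0\le\theta(X')-\theta(B)=\theta(\Ker v')-\theta(\Cok v').
\end{align*}
Here $\theta(\Cok v')\ge0$, while $\theta(\Ker v')<0$ unless $\Ker v'=0$.
Hence $v'$ is injective and $\theta(X')=\theta(B)$.
By minimality again, $v'$ is bijective.
Thus $v$ is surjective and $\Ker v\in\ovT_\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_brick}]
Take $\calS$ as in Lemma \ref{Lem_wide}.
If it were finite, then $\ovT_\theta=\sfT(\bigoplus_{B\in\calS}B)$ would be
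compact, and $\theta$ would be rigid by Theorem \ref{Thm_sst}.
\end{proof}

\end{document}
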